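\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\h}{\widehat{H^r_s}}
\newcommand{\x}{X^r_{s,b}}
\newcommand{\X}[2]{X^r_{#1,#2}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{satz}{Theorem}
\begin{document}

\title{The trilinear Schr\"odinger estimate on the line via H\"older's inequality, with applications to cubic NLS and DNLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unrock's theorem on local well-posedness of the one-dimensional cubic NLS equation in the Fourier--Lebesgue spaces $\h$, $s\ge0$, $1<r<\infty$, is given a short and self-contained proof. The underlying trilinear estimate is obtained for all $r$ at once from H\"older's inequality, with a weight that measures the distance of two frequencies by the mass of the data between them. No Strichartz or restriction estimate, fractional integration or interpolation is used, and the constant has the optimal order as $r\to1$. The local theory of the derivative NLS equation for $s\ge\frac12$, $1<r\le2$, is recovered as well.
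\end{abstract}

\maketitle

\section{Introduction and main results}

We study the initial value problem
\begin{equation}\label{nls}
iu_t+u_{xx}+|u|^2u=0,\qquad u(0)=u_0,\qquad x\in\R .
\end{equation}
Tsutsumi \cite{T87} solved it globally in $L^2$. In Sobolev spaces of negative order the flow is not uniformly continuous (Kenig, Ponce and Vega \cite{KPV01}), although the scaling exponent is $-\frac12$. Following work of Vargas and Vega \cite{VV01} and of Cazenave, Vega and Vilela \cite{CVV01} on data of infinite mass, Gr\"unrock \cite{G05} came arbitrarily close to the scaling exponent by using the norms
\[
\n{u_0}{\h}=\n{\la\xi^s\widehat{u_0}}{L^p},\qquad \la\xi=(1+\xi^2)^{1/2}.
\]
Throughout, $1<r<\infty$ and $p=r'$ is the conjugate exponent. The purpose of this note is a simpler proof of his local well-posedness theorem.

The solution spaces are those of Bourgain \cite{B93}, in the version of \cite{G04}. Let $U(t)=e^{it\partial_x^2}$, and let $\widetilde u(\xi,\sigma)=\widehat u(\xi,\sigma-\xi^2)$ be the space-time Fourier transform of $U(-t)u(t)$. The Banach space $\x$ has the norm
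\[
\n{u}{\x}=\n{\la\xi^s\la\sigma^b\,\widetilde u}{L^p(\R^2)},
\]
and Schwartz functions are dense in it. Restrictions to a time interval $I$ form the space $\x(I)$, with the quotient norm, and $\x(\delta)=\x([-\delta,\delta])$. As in \cite{G05}, equations are understood in integral form, so that (\ref{nls}) means
\begin{equation}\label{int}
u=U(t)u_0+iD(|u|^2u),\qquad DF(t)=\int_0^tU(t-t')F(t')\,dt'.
\end{equation}
Products and the operator $D$ are extended from Schwartz functions by continuity. The main result is \cite[Theorem 1]{G05}:

\begin{satz}\label{t1}
Let $s\ge0$, $1<r<\infty$ and $\frac1r<b<1$. There is a continuous positive function $\delta=\delta(R)$ such that, whenever $\n{u_0}{\h}\le R$, problem (\ref{nls}) has exactly one solution $u\in\x(\delta)$. It lies in $C([-\delta,\delta],\h)$, and $u_0\mapsto u$ is Lipschitz from this ball of data to $\x(\delta)$.
\end{satz}

Since $\delta$ is continuous, the solution map into $\x(\delta_0)$ is Lipschitz on a neighbourhood of $u_0$ for each $\delta_0<\delta(\n{u_0}{\h})$, which is the formulation in \cite{G05}.

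The difficulty lies in a trilinear estimate for free waves. For $r>\frac43$ it can be deduced from the Fefferman--Stein inequality \cite{F70}, which is false for smaller $r$. In \cite{G05} an off-diagonal estimate is first derived from H\"older's inequality with a power weight and two applications of the Hardy--Littlewood--Sobolev inequality. The required diagonal estimate is then reached by two multilinear interpolations, one of them with the Fefferman--Stein bound. Adams \cite{A24} has carried this approach over to the NLS hierarchy. Guo \cite{Guo17} treats the larger modulation spaces $M_{2,p}$, $2\le p<\infty$, by means of $U^2$ and $V^2$ spaces and an endpoint restriction estimate, and Oh and Wang \cite{OW20} showed that those solutions are global.

We also begin with H\"older's inequality on the resonant set, a method familiar from \cite{KPV96} and used in \cite[Lemma 2]{G05}. What is new is the weight. We replace the distance between two frequencies by the mass which the data assign to the interval between them. Both factors in H\"older's inequality then become elementary integrals, and the diagonal estimate follows directly. The idea of measuring intervals by the mass of a given function is borrowed from Christ and Kiselev \cite{CK01}.

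The proof of Theorem \ref{t1} consists of sections 2 and 3.1 and quotes nothing beyond basic real analysis. The remaining two subsections are a supplement on the derivative equation
\begin{equation}\label{dnls}
iu_t+u_{xx}=i(|u|^2u)_x,\qquad u(0)=u_0.
\end{equation}
Following Hayashi and Ozawa \cite{HO94} and Takaoka \cite{T99}, one sets
\[
G^{\pm1}f(x)=\exp\Big(\mp i\int_{-\infty}^x|f|^2\Big)f(x)
\]
and studies the equation for $v=Gu$,
\begin{equation}\label{gdnls}
iv_t+v_{xx}+N(v)=0,\qquad N(v)=iv^2\overline v_x+\tfrac12|v|^4v .
\end{equation}
We recover \cite[Theorems 2 and 3]{G05}, with the same uniqueness classes, and without bilinear estimates.

\begin{satz}\label{t2}
For $s\ge\frac12$, $1<r\le2$ and $\frac1r<b<1-\frac1{2p}$, the conclusions of Theorem \ref{t1} hold for (\ref{gdnls}).
\end{satz}

\begin{satz}\label{t3}
Let $s,r,b$ be as in Theorem \ref{t2}. There is a continuous positive function $\delta=\delta(R)$ such that, whenever $\n{u_0}{\h}\le R$, problem (\ref{dnls}) has exactly one solution $u\in G^{-1}(\x(\delta))$ for which $Gu$ solves (\ref{gdnls}). The map $u_0\mapsto u$ is Lipschitz from this ball to $C([-\delta,\delta],\h)$.
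\end{satz}

The off-diagonal estimates and the global and ill-posedness results of \cite{G05} are not treated here. Constants $c$ may depend on the exponents.

\section{Key estimates}

We parametrize the frequencies in a product $u_1u_2\overline u_3$ by
\[
\xi_1=\xi+\eta,\qquad \xi_2=\xi+\zeta,\qquad \xi_3=\xi+\eta+\zeta .
\]
Then $\xi=\xi_1+\xi_2-\xi_3$ and $\xi^2-\xi_1^2-\xi_2^2+\xi_3^2=2\eta\zeta$. For $\lambda\ne0$ let $\nu_\lambda$ be the measure $d\zeta/|\zeta|=d\eta/|\eta|$ on the hyperbola $\eta\zeta=\lambda$. We have
\begin{equation}\label{jac}
d\nu_\lambda\,d\lambda=d\eta\,d\zeta,\qquad d\xi\,d\eta\,d\zeta=d\xi_1\,d\xi_2\,d\xi_3 .
\end{equation}
The operator to be estimated is
\[
T(f,g,h)(\xi,\lambda)=\int f(\xi_1)g(\xi_2)h(\xi_3)\,d\nu_\lambda .
\]
If $\nu_\lambda$ had bounded mass, H\"older's inequality and (\ref{jac}) would bound $T$ on $L^p$ at once. Its mass is infinite, and the next lemma provides a weight that corrects this.

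\begin{lemma}\label{l1}
Let $\mu$ be a probability measure on $\R$, and let $m=m(\xi_2,\xi_3)$ be the $\mu$-measure of the closed interval with endpoints $\xi_2$, $\xi_3$. Then, for all $\xi\in\R$ and $\lambda\ne0$,
\[
\int_{|\eta|\le|\zeta|}m^{1/p}\,d\nu_\lambda\le p+6 .
\]
\end{lemma}

\noindent Proof: Put $\theta=|\eta/\zeta|=|\lambda|/\zeta^2$. Either $m\le\theta$, or $m^{1/p}\le1<m/\theta$. Hence
\[
m^{1/p}\le\theta^{1/p}+m/\theta .
\]
The first term has integral $\int_0^1\theta^{1/p}\,d\theta/\theta=p$. For the second, suppose that $\xi+z$ lies between $\xi_2$ and $\xi_3$. Then $z=\zeta+\kappa\eta$ with $0\le\kappa\le1$, so $|z^2-\zeta^2|\le2|\eta\zeta|+\eta^2\le3|\lambda|$. Writing $m$ as a $\mu$-integral and using Fubini's theorem, we get
\[
\int_{|\eta|\le|\zeta|}\frac m\theta\,d\nu_\lambda
\le\sup_z\frac1{|\lambda|}\int_{|\zeta^2-z^2|\le3|\lambda|}|\zeta|\,d\zeta\le6 .
\]
\eop

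\begin{lemma}\label{l2}
For $1<p<\infty$,
\[
\n{T(f,g,h)}{L^p(\R^2)}\le16p\,\n f{L^p}\n g{L^p}\n h{L^p}.
\]
\end{lemma}

\noindent Proof: We may assume that $f,g,h$ are positive and have norm one. Interchanging $\eta$ and $\zeta$ interchanges $f$ and $g$, so it suffices to prove the bound $8p$ for the part $T_1$ of $T$ on which $|\eta|\le|\zeta|$. Choose
\[
d\mu=\tfrac12(g^p+h^p)\,d\xi .
\]
H\"older's inequality and Lemma \ref{l1} give
\[
T_1(\xi,\lambda)^p\le(p+6)^{p-1}\int f(\xi_1)^pg(\xi_2)^ph(\xi_3)^p\,m(\xi_2,\xi_3)^{-1/r}\,d\nu_\lambda .
\]
Integrate in $\xi$ and $\lambda$, using (\ref{jac}). The integral in $\xi_1$ equals one, and therefore
\[
\n{T_1}{L^p}^p\le4(p+6)^{p-1}\iint m(\xi_2,\xi_3)^{-1/r}\,d\mu(\xi_2)\,d\mu(\xi_3).
\]
The distribution function of $\mu$ carries $\mu$ to Lebesgue measure on $[0,1]$, and $m$ to the Euclidean distance. So the double integral is
\[
\int_0^1\!\!\int_0^1|y-z|^{-1/r}\,dy\,dz\le2p,
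\]
and $\n{T_1}{L^p}^p\le(8p)^p$.
\eop

\noindent{\bf Remark:} For free waves $u,v,w$ with data $u_0,v_0,w_0$, the Fourier transform of $uv\overline w$ is a constant multiple of $T(\widehat{u_0},\widehat{v_0},\overline{\widehat{w_0}})(\xi,\frac12(\tau+\xi^2))$. Thus Lemma \ref{l2} is the diagonal case of \cite[Corollary 2]{G05}. Linear growth in $p$ cannot be avoided: if $f=g=h=\chi_{[-1,1]}$, then $T\ge2\log\frac1{9|\lambda|}$ for $|\xi|\le\frac13$, $|\lambda|<\frac19$, and the $L^p$-norm of this function is comparable to $p$.

\medskip

The passage to $\x$ is standard. For $b>\frac1r$, H\"older's inequality in $\sigma$ gives
\begin{equation}\label{emb}
\int\n{\la\xi^s\,\widetilde u(\xi,\sigma)}{L^p_\xi}\,d\sigma\le c\n u\x .
\end{equation}
In particular $\x$ embeds continuously in $C_b(\R,\h)$, by Fourier inversion in time and density.

\begin{kor}\label{k1}
If $s\ge0$ and $b>\frac1r$, then
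\[
\n{u_1u_2\overline u_3}{\X s0}\le c\prod_{j=1}^3\n{u_j}\x .
\]
\end{kor}

\noindent Proof: With $\sigma_3=\sigma_1+\sigma_2-\sigma+2\eta\zeta$, the convolution theorem reads
\begin{equation}\label{conv}
(u_1u_2\overline u_3)^{\sim}(\xi,\sigma)=c\int\widetilde u_1(\xi_1,\sigma_1)\,\widetilde u_2(\xi_2,\sigma_2)\,\overline{\widetilde u_3(\xi_3,\sigma_3)}\,d\eta\,d\zeta\,d\sigma_1\,d\sigma_2 .
\end{equation}
Put $f_j^\sigma(\xi)=\la\xi^s|\widetilde u_j(\xi,\sigma)|$. We use $\la\xi^s\le c\prod_j\la{\xi_j}^s$ and (\ref{jac}), and take $\sigma_3$ as a variable in place of $\lambda$. This bounds $\la\xi^s$ times the modulus of (\ref{conv}) by
\[
c\int T(f_1^{\sigma_1},f_2^{\sigma_2},f_3^{\sigma_3})\big(\xi,\tfrac12(\sigma-\sigma_1-\sigma_2+\sigma_3)\big)\,d\sigma_1\,d\sigma_2\,d\sigma_3 .
\]
Now apply Minkowski's inequality, Lemma \ref{l2} and (\ref{emb}).
\eop

\section{Local well-posedness results}

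\subsection{Linear estimates and proof of Theorem \ref{t1}}

The arguments of this subsection are well known (see \cite{GTV97}, \cite{G04}) and are included for completeness. Fix $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-1,1]$, and let $\psi_\delta(t)=\psi(t/\delta)$. For Theorem \ref{t1} only the case $b'=0$ of the following lemma is needed.

\begin{lemma}\label{l3}
If $\frac1r<b<1+b'\le1$ and $0<\delta\le1$, then
\[
\n{\psi\,U(t)u_0}\x=c\n{u_0}\h,\qquad
\n{\psi_\delta DF}\x\le c\,\delta^{1-b+b'}\n F{\X s{b'}} .
\]
\end{lemma}

\noindent Proof: The first claim holds because $(\psi\,Uu_0)^\sim=\widehat\psi(\sigma)\widehat{u_0}(\xi)$. For the second, integration of $e^{it'\lambda}$ over $[0,t]$ yields
\[
(\psi_\delta DF)^\sim(\xi,\sigma)=c\int\frac{\widehat{\psi_\delta}(\sigma-\lambda)-\widehat{\psi_\delta}(\sigma)}{\lambda}\,\widetilde F(\xi,\lambda)\,d\lambda .
\]
So we have to estimate the norm on $L^p(\R)$ of the integral operator with kernel
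\[
k_\delta(\sigma,\lambda)=\la\sigma^b\la\lambda^{-b'}|\lambda|^{-1}\,|\widehat{\psi_\delta}(\sigma-\lambda)-\widehat{\psi_\delta}(\sigma)| .
\]
Using the mean value theorem for $|\lambda|\le1$, and then $\la\sigma\le2\la\lambda\la{\sigma-\lambda}$, we find
\[
k_1\le c\,\la\sigma^b\la\lambda^{-1-b'}\big(\la{\sigma-\lambda}^{-3}+\la\sigma^{-3}\big)
\le c\,\la{\sigma-\lambda}^{-2}+c\,\la\sigma^{-2}\la\lambda^{-1-b'} .
\]
Both kernels on the right are bounded on $L^p$, the second because $(1+b')r>1$. Finally, $\la y\le\delta^{-1}\la{\delta y}$ implies $k_\delta(\sigma,\lambda)\le\delta^{1-b+b'}\cdot\delta k_1(\delta\sigma,\delta\lambda)$, and the kernel $\delta k_1(\delta\sigma,\delta\lambda)$ has the same operator norm as $k_1$.
\eop

The extended operations are local in time. Indeed, $U(-t)DF$ is the continuous primitive of $U(-t)F$ that vanishes at $t=0$. Moreover, multiplication by $\chi\in C_c^\infty(\R_t)$ is a convolution in $\sigma$, hence bounded on every $\x$, so the identity $\chi\cdot(u_1u_2\overline u_3)=(\chi u_1)u_2\overline u_3$ extends by density. The same holds for the other factors. Thus (\ref{int}) makes sense in $\x(\delta)$, independently of the extension chosen.

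\medskip

\noindent Proof of Theorem \ref{t1}: Let $\n{u_0}\h\le R$, and define on $\x$
\[
\Gamma u=\psi\,U(t)u_0+i\psi_\delta D(|u|^2u).
\]
By Corollary \ref{k1} and Lemma \ref{l3}, with all norms taken in $\x$,
\[
\|\Gamma u\|\le cR+c\delta^{1-b}\|u\|^3,\qquad
\|\Gamma u-\Gamma v\|\le c\delta^{1-b}(\|u\|+\|v\|)^2\|u-v\| .
\]
Choose $\delta^{1-b}=c_0(1+R)^{-2}$ with $c_0$ small. Then $\Gamma$ maps the closed ball of radius $2cR$ to itself and has Lipschitz constant at most $\frac12$ there. Its fixed point solves (\ref{int}) on $[-\delta,\delta]$, and it is continuous with values in $\h$ by (\ref{emb}). The fixed points for two data $u_0,v_0$ satisfy $\|u-v\|\le c\n{u_0-v_0}\h+\frac12\|u-v\|$, which is the Lipschitz dependence.

For uniqueness, let $u,v\in\x$ be any two functions solving (\ref{int}) on $[-\delta,\delta]$. Suppose that $u(t_0)=v(t_0)$, and let $I=[t_0-\rho,t_0+\rho]\cap[-\delta,\delta]$. If $w\in\x$ agrees with $u-v$ on $I$, then
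\[
|u|^2u-|v|^2v=wu\overline u+vw\overline u+v^2\overline w\qquad\text{on }I.
\]
Apply Corollary \ref{k1} and Lemma \ref{l3} with initial time $t_0$, and take the infimum over $w$:
\[
\n{u-v}{\x(I)}\le c\rho^{1-b}(\|u\|+\|v\|)^2\,\n{u-v}{\x(I)} .
\]
Hence $u=v$ on $I$, for some $\rho>0$ independent of $t_0$. Starting at $t_0=0$, finitely many steps cover $[-\delta,\delta]$.
\eop

\subsection{Nonlinear estimates and proof of Theorem \ref{t2}}

From now on $s\ge\frac12$, $1<r\le2$, $b'=-\frac1{2p}$ and $\frac1r<b<1+b'$. We write $f_j=\la\xi^s\la\sigma^b|\widetilde u_j|$. Since $\la\xi^{s-1/2}\le c\prod_j\la{\xi_j}^{s-1/2}$, the multipliers below are dominated by those for $s=\frac12$.

\begin{lemma}\label{l4}
$\displaystyle\n{u_1u_2\partial_x\overline u_3}{\X s{b'}}\le c\prod_{j=1}^3\n{u_j}\x$.
\end{lemma}

\noindent Proof: Let $P=\la{\xi_1}\la{\xi_2}$ and $M^2=\la\xi\la{\xi_3}/P$. By (\ref{conv}) we have to bound the $L^p_{\xi,\sigma}$-norm of
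\[
\la\sigma^{b'}\int M\prod_{j=1}^3\frac{f_j(\xi_j,\sigma_j)}{\la{\sigma_j}^b}\,d\eta\,d\zeta\,d\sigma_1\,d\sigma_2 .
\]
The identity $(1+i\xi)(1+i\xi_3)=(1+i\xi_1)(1+i\xi_2)+\eta\zeta$ gives $M^2\le1+|\eta\zeta|/P$. So Corollary \ref{k1} covers the region $|\eta\zeta|\le P$. On the complement we use H\"older's inequality, together with $\la\cdot^{-br}*\la\cdot^{-br}\le c\la\cdot^{-br}$. It then suffices to bound, uniformly in $\xi$ and $\sigma$,
\[
\iint_{|\eta\zeta|>P}\la\sigma^{-(r-1)/2}\,|\eta\zeta|^{r/2}P^{-r/2}\,\la{\sigma-2\eta\zeta}^{-br}\,d\eta\,d\zeta .
\]
Where $|\eta\zeta|\ge|\sigma|$, the integrand is at most $|\eta\zeta|^{r/2-br}P^{-r/2}\le P^{-br}$, because $b>\frac12$. This is integrable. Where $|\eta\zeta|<|\sigma|$, it is at most
\[
|\eta\zeta|^{1/2}P^{-r/2}\la{\sigma-2\eta\zeta}^{-br}
\le\Big(\frac{|\eta|}{\la{\xi+\eta}^r}+\frac{|\zeta|}{\la{\xi+\zeta}^r}\Big)\la{\sigma-2\eta\zeta}^{-br}.
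\]
Integrate the first summand in $\zeta$ first, and the second in $\eta$ first. Each contributes $c\int\la y^{-r}dy<\infty$.
\eop

\begin{lemma}\label{l5}
$\displaystyle\n{u_1u_2u_3\overline u_4\overline u_5}{\X s0}\le c\prod_{j=1}^5\n{u_j}\x$.
\end{lemma}

\noindent Proof: This is the argument of \cite[Lemma 4]{G05}. Fix the ordering of the five $|\xi_j|$ and set aside the factor of highest frequency. Divide the other four into two pairs, one of which is $\{\overline u_4,\overline u_5\}$ if the factor set aside is unconjugated, and $\{u_1,u_2\}$ otherwise. If $k,l$ index the lower frequencies in the two pairs, then
\[
\la\xi^{1/2}\prod_{j=1}^5\la{\xi_j}^{-1/2}\le c\,\la{\xi_k}^{-1}\la{\xi_l}^{-1}.
\]
As $\n{\la\xi^{-1}\la\sigma^{-b}f_j}{L^1}\le c\n{f_j}{L^p}$, the factors $k$ and $l$ act on the Fourier side as convolutions with $L^1$-functions. The other three include a conjugated and an unconjugated factor, so Corollary \ref{k1} with $s=0$ applies to their product or to its complex conjugate.
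\eop

Theorem \ref{t2} now follows from the argument of section 3.1, with these two lemmas in place of Corollary \ref{k1} and with $\delta^{1-b+b'}=c_0(1+R)^{-4}$.

\subsection{The gauge transform and proof of Theorem \ref{t3}}

In the present range, $\h\subset L^2$ by H\"older's inequality. As in \cite[Lemma 5]{G05}, we need the continuity of $G$. We use M.~Riesz's theorem that the Hilbert transform is bounded on $L^p$, $1<p<\infty$.

\begin{lemma}\label{l6}
$G$ and $G^{-1}$ map $\h$ to itself and are Lipschitz on bounded sets.
\end{lemma}

\noindent Proof: Let $\Phi(x)=\int_{-\infty}^xg\overline h$. After expanding the exponential in a power series, it suffices to show
\[
\n{\Phi f}\h\le c\n f\h\n g\h\n h\h,
\]
and we may take $f,g,h$ to be Schwartz functions. Put $J=(1-\partial_x^2)^{1/2}$ and write $J^s(\Phi f)=\Phi J^sf+[J^s,\Phi]f$. By Riesz's theorem, multiplication by $\chi_{(y,\infty)}$ is bounded on $\widehat{H^r_0}$, uniformly in $y$. Since $\Phi=\int(g\overline h)(y)\chi_{(y,\infty)}\,dy$, the first term has norm at most $c\n g{L^2}\n h{L^2}\n f\h$. The commutator is a trilinear multiplier acting on $\widehat f(\xi_1)\widehat g(\xi_2)\overline{\widehat h(\xi_3)}$, and its symbol has modulus
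\[
c\,\frac{|\la\xi^s-\la{\xi_1}^s|}{|\xi-\xi_1|}\le c\max(\la\xi,\la{\xi_1})^{s-1}
\le c\,\la{\xi_1}^{s-1}\la{\xi_2}^{s-1/2}\la{\xi_3}^{s-1/2}.
\]
Multiplication by $\la\cdot^{-1}$ maps $L^p$ to $L^1$, and multiplication by $\la\cdot^{-1/2}$ maps $L^p$ to $L^q$, where $\frac1q=\frac1p+\frac1{2r}$. Young's inequality $L^1*L^q*L^q\subset L^p$ finishes the proof.
\eop

\noindent Proof of Theorem \ref{t3}: Let $v$ solve (\ref{gdnls}) with datum $Gu_0$, and put $u=G^{-1}v$. By Theorem \ref{t2} and Lemma \ref{l6}, it only remains to check that $u$ solves (\ref{dnls}).

Approximate $Gu_0$ in $\h$ by Schwartz data. The corresponding solutions $v_n$ tend to $v$ in $\x(\delta)$. From $\la\xi^2\le c\sum_j\la{\xi_j}^2$ and Lemmas \ref{l4} and \ref{l5} we obtain
\[
\n{N(w)}{\X{s+2}{b'}}\le c(1+\n w\x)^4\n w{\X{s+2}b}.
\]
So, if $c_0$ is small enough, the Picard iterates for each fixed $n$ are bounded in $\X{s+2}b$, and $v_n\in C([-\delta,\delta],H^2)$. At this regularity (\ref{gdnls}) gives
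\[
\partial_t\int_{-\infty}^x|v_n|^2=-2\,\mathrm{Im}(\overline v_n\partial_xv_n)-\tfrac12|v_n|^4,
\]
and direct differentiation shows that $u_n=G^{-1}v_n$ satisfies the equation in (\ref{dnls}). By Lemma \ref{l6}, $u_n\to u$ in $C([-\delta,\delta],L^2)$. Next, Plancherel's theorem, H\"older's inequality and Corollary \ref{k1} give
\[
\n w{L^4(\R^2)}^4\le c\,\n{|w|^2w}{\X{1/2}0}\,\n{\la\xi^{-1/2}\widetilde w}{L^r}\le c\n w{\X{1/2}b}^4 .
\]
Since $|u_n|=|v_n|$, the $u_n$ are bounded in $L^4([-\delta,\delta]\times\R)$, and hence converge to $u$ in $L^3$. Thus $(|u_n|^2u_n)_x\to(|u|^2u)_x$ in $L^1_tH^{-2}_x$, and we can pass to the limit in the integral equation.
\eop

\begin{thebibliography}{99}

\bibitem{A24} J. Adams, \emph{Well-posedness for the NLS hierarchy}, arXiv:2402.07652.

\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations}, Geom. Funct. Anal. 3 (1993), 107--156, 209--262.

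\bibitem{CVV01} T. Cazenave, L. Vega, M. C. Vilela, \emph{A note on the nonlinear Schr\"odinger equation in weak $L^p$ spaces}, Commun. Contemp. Math. 3 (2001), 153--162.

\bibitem{CK01} M. Christ, A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{F70} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970), 9--36.

\bibitem{GTV97} J. Ginibre, Y. Tsutsumi, G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{G04} A. Gr\"unrock, \emph{An improved local well-posedness result for the modified KdV equation}, Int. Math. Res. Not. 2004, no. 61, 3287--3308.

\bibitem{G05} A. Gr\"unrock, \emph{Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. 2005, no. 41, 2525--2558. Statements are numbered as in arXiv:math/0505457.

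\bibitem{Guo17} S. Guo, \emph{On the 1D cubic nonlinear Schr\"odinger equation in an almost critical space}, J. Fourier Anal. Appl. 23 (2017); arXiv:1411.0503.

\bibitem{HO94} N. Hayashi, T. Ozawa, \emph{Finite energy solutions of nonlinear Schr\"odinger equations of derivative type}, SIAM J. Math. Anal. 25 (1994), 1488--1503.

\bibitem{KPV96} C. E. Kenig, G. Ponce, L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{KPV01} C. E. Kenig, G. Ponce, L. Vega, \emph{On the ill-posedness of some canonical dispersive equations}, Duke Math. J. 106 (2001), 617--633.

\bibitem{OW20} T. Oh, Y. Wang, \emph{Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces}, J. Differential Equations 269 (2020); arXiv:1806.08761.

\bibitem{T99} H. Takaoka, \emph{Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations 4 (1999), 561--580.

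\bibitem{T87} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987), 115--125.

\bibitem{VV01} A. Vargas, L. Vega, \emph{Global wellposedness for 1D non-linear Schr\"odinger equation for data with an infinite $L^2$ norm}, J. Math. Pures Appl. 80 (2001), 1029--1044.

\end{thebibliography}

\end{document}
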